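\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Initial data set rigidity for convex polyhedral hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend dihedral rigidity from convex polytopes to convex polyhedral
hypersurfaces. Only the total angle around each face of codimension two is
constrained, and no lengths or areas are compared. For convex caps we prove
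rigidity under the dominant energy condition. For closed hypersurfaces we
obtain a polyhedral counterpart of Llarull's theorem, which contains Gromov's
dihedral rigidity as a degenerate case. Both results hold in every dimension
$n\geqslant3$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{initial data set} consists of an $n$-dimensional manifold, a
Riemannian metric $g$ and a symmetric 2-tensor $q$. Put
\[
2\mu=R_g+(\tr_gq)^2-|q|_g^2,\qquad \Pi=(\tr_gq)g-q,\qquad
J=-\operatorname{div}_g\Pi .
\]
The \emph{dominant energy condition} is the inequality
\begin{equation}\label{dec}
\mu\geqslant|J|,
\end{equation}
which reads $R_g\geqslant0$ when $q=0$.

Gromov \cite{Gr} conjectured that a metric on a convex polytope is flat if it
has non-negative scalar curvature, mean convex faces, and dihedral angles no
larger than the Euclidean ones. Li \cite{Li}, Brendle \cite{Br} and
Brendle--Wang \cite{BW} proved special cases. The general case is treated by
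Wang--Xie--Yu \cite{WXY} and Bi \cite{Bi}, and Wang--Xie \cite{WX} allow
non-spin manifolds. For initial data sets, Eichmair--Galloway--Mendes
\cite{EGM} proved rigidity of bands. Polytopes were studied by
B\"ar--Brendle--Chow--Hanke \cite{BBCH} and Chai--Wan \cite{CW}, under the
hypothesis that the angles match the Euclidean ones exactly. Chai--Wan showed
that the rigid data are foliated by flat capillary marginally outer trapped
surfaces (MOTS).

In these results on polytopes the model is a domain, and its singular
curvature lies on the boundary. Smooth convex \emph{hypersurfaces} are rigid as
well, by Llarull \cite{Ll} and Goette--Semmelmann \cite{GS}, among metrics
which do not decrease areas. The curvature of a polyhedral hypersurface
consists of cone angles along interior faces of codimension two. We show that
these angles alone make it rigid.

We fix $n\geqslant3$. Let $\Omega\subset\R^n$ be a compact convex polytope with
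non-empty interior. A \emph{convex cap} $X\subset\R^{n+1}$ is the graph of a
concave piecewise linear function $u$ on $\Omega$ with $u=0$ on
$\partial\Omega$. We allow $u\equiv0$, in which case $X=\Omega$. The faces of
dimension $n$, $n-1$ and $n-2$ of a polyhedral hypersurface will be called
\emph{cells}, \emph{walls} and \emph{ridges}.

\emph{Piecewise smooth data} $(g,q)$ are given by a metric and a symmetric
2-tensor on each cell, smooth on a neighborhood of the cell in its affine hull,
such that adjacent cells induce the same metric on their common wall. Along a
ridge, $\Theta$ denotes the sum of the dihedral angles of all cells containing
it, and $\Theta_0$ denotes the Euclidean value of this sum. For a wall $F$ of a
cell $P$, let $\nu_P$ be the outward $g$-unit normal, $H_P$ the mean curvature,
and $\bar\nu_P$ the outward Euclidean unit normal of $F$ in $P$. Our sign
convention gives the boundary of a ball positive mean curvature.

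Choose a constant Euclidean unit vector $\xi_P$ tangent to each cell $P$. On a
boundary wall $F\subset P$ we use the \emph{tilted dominant energy condition}
of \cite{CW},
\begin{equation}\label{tilt}
H_P+\cos\theta\,\tr_Fq\geqslant\sin\theta\,|q(\nu_P,\cdot)^\top|,
\end{equation}
where $\theta\in[0,\pi]$ and $\cos\theta=\langle\xi_P,\bar\nu_P\rangle$. On an
interior wall $F=P\cap P'$ we use the \emph{junction condition}
\begin{equation}\label{junction}
H_P+H_{P'}\geqslant
\|\Pi_P(\nu_P)\otimes\xi_P+\Pi_{P'}(\nu_{P'})\otimes\xi_{P'}\|_{\tr}.
\end{equation}
Here $\|\cdot\|_{\tr}$ is the sum of the singular values. In the first factor,
the tangent spaces of $P$ and $P'$ are identified by fixing $TF$ and setting
$\nu_{P'}=-\nu_P$. In the second factor they are identified by
\emph{unfolding}, that is, by fixing $TF$ and setting
$\bar\nu_{P'}=-\bar\nu_P$. If $\xi_P=\xi_{P'}$ after unfolding, then
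\eqref{junction} is the usual energy condition at a corner, see \cite{Ts}.

Our main result is as follows.

\begin{theorem}\label{main}
Let $(g,q)$ be piecewise smooth data on a convex cap $X$. Assume \eqref{dec} on
the cells, \eqref{tilt} on the boundary walls, \eqref{junction} on the interior
walls, and $\Theta\leqslant\Theta_0$ along every ridge. Then:
\begin{enumerate}[a\textup{)}]
\item $\Theta=\Theta_0$, and \eqref{dec}, \eqref{tilt}, \eqref{junction} are
equalities.
\item Each cell is foliated by the level sets $\Sigma_t$ of a function $t$
without critical points. The leaves are flat, and their second fundamental form
$h$ with respect to $e_n=\nabla t/|\nabla t|$ satisfies $h+q|_{\Sigma_t}=0$.
\item On a boundary wall $F\subset P$ we have $g(e_n,\nu_P)=\cos\theta$. If
$\sin\theta\neq0$, then $\Sigma_t\cap F$ is totally geodesic in $\Sigma_t$.
\item Complete $e_n$ to an orthonormal frame and put
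$\hat R_{ijkl}=R_{ijkl}+q_{jk}q_{il}-q_{ik}q_{jl}$, where
$R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$. For all $i,j$ and all $k,l<n$,
\[
\hat R_{ijkl}=0,\qquad \hat R_{ijkn}=\nabla_iq_{jk}-\nabla_jq_{ik},\qquad
\nabla_iq_{jn}=\nabla_jq_{in}.
\]
In particular $\mu+J(e_n)=0$.
\end{enumerate}
\end{theorem}

Dihedral rigidity cannot be applied cell by cell here, because a single
dihedral angle may exceed its Euclidean value and a single $H_P$ may be
negative. The case $u\equiv0$ is \cite[Theorem 1.2]{CW} with an angle
inequality in place of the matching angle hypothesis. Piecewise hyperbolic caps
give equality cases in which the right side of \eqref{junction} is non-zero,
see Corollary \ref{hyp}.

Our second result concerns hypersurfaces without boundary.

\begin{theorem}\label{closed}
Let $M$ be the boundary of a convex polytope of dimension $n+1$, or the double
of a convex polytope of dimension $n$. Let $g$ be a piecewise smooth metric on
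$M$ with
\[
R_g\geqslant0\text{ on cells},\qquad H_P+H_{P'}\geqslant0\text{ on walls},
\qquad\Theta\leqslant\Theta_0\text{ on ridges}.
\]
Then $g$ is a Euclidean cone metric with $\Theta=\Theta_0$. More precisely, the
cells are flat, the two second fundamental forms of each wall sum to zero, and
the ridges are totally geodesic.
\end{theorem}

For surfaces the analogous statement follows from the Gauss--Bonnet theorem.
For a double, Theorem \ref{closed} concerns two metrics on $\Omega$ which induce
the same metric on $\partial\Omega$, and it restricts only the sum of their
mean curvatures and the average of their dihedral angles. Gromov's conjecture
is the case where the two metrics coincide.

The closest earlier work with interior singularities includes Li--Mantoulidis
\cite{LM} on cone angles at most $2\pi$, and the comparison theorems of
Cecchini--Hanke--Schick--Sch\"onlinner \cite{CHSS} and Jovanovic--Wang
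\cite{JW}, where a singular manifold is compared with a smooth one. In our
theorems the cone angles of the model supply the sharp threshold. The proof
uses the convex embedding of the model. It does not cover arbitrary polyhedral
manifolds of non-negative curvature.

We round off each ridge and spread the Gauss map over the rounded region, so
that its Jacobian is dominated by the curvature created there. The faces of
codimension at least three require two further steps. First we contract the
Gauss map towards the radial map on a logarithmic scale. This device comes from
\cite{WXY,Bi}, where it controls lengths on the boundary; here it controls
areas in the interior. Then we replace the metric near these faces by a smooth
one, and shield the resulting negative curvature by a Callias potential. For
such potentials see \cite{CZ}. Ours is a power of a Green's function, in the
spirit of the conformal blow-ups in \cite{LM,WWX}. The analysis of the limiting
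spinor follows Beig--Chru\'sciel \cite{BC} and \cite{CW}.

\medskip

Section \ref{sec:construction} constructs the approximating metric, Gauss map
and Dirac operator, and proves an integral inequality. Section
\ref{sec:rigidity} passes to the limit and proves Theorem \ref{main}. Section
\ref{sec:applications} treats closed hypersurfaces and hyperbolic caps.

\section{Geometric construction}\label{sec:construction}

In this section we prepare the proofs of both theorems at once.

\subsection{The model and its normals}

For Theorem \ref{closed} we take $q=0$. For Theorem \ref{main}, let $M$ be the
double of $X$, let $\iota$ be the reflection in $\{x^{n+1}=0\}$, and extend
$g$, $q$ and the vectors $\xi_P$ to $M$ by reflection. In this case all choices
below are made $\iota$-equivariantly.

Thus $M$ is the boundary of a convex polytope $Q\subset\R^{n+1}$, where the
degenerate case $Q=\Omega$ is allowed. We place the origin in the relative
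interior of $Q$, and on the mirror if there is one. Let $N_P\in\Sp^n$ be the
outer normal of the cell $P$; it equals $\pm\partial_{n+1}$ if $Q=\Omega$. Put
$\cN_P=\{N_P\}$. For a face $\sigma$ of lower dimension, let
$\cN_\sigma\subset\Sp^n$ be the set of outer unit normals of $Q$ along
$\sigma$.

For a wall $F=P\cap P'$, the set $\cN_F$ is a geodesic arc from $N_P$ to
$N_{P'}$ with initial direction $\bar\nu_P$. Parallel transport along it is the
unfolding. For a ridge, $\cN_\sigma$ is a convex polygon or a lune in a great
2-sphere, bounded by the arcs of the walls containing $\sigma$. Its area is
$\kappa_0=2\pi-\Theta_0$, where angles are now summed in $M$. With
$\kappa=2\pi-\Theta$, our hypothesis is
\begin{equation}\label{deficit}
0<\kappa_0\leqslant\kappa<2\pi .
\end{equation}

We need a homeomorphism $z:M\to\Sp^n$ which is a smooth embedding on each
closed cell and satisfies
\begin{equation}\label{hemisphere}
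\langle z(x),N\rangle\geqslant0\quad\text{for all faces }\sigma,\ x\in\sigma,\
N\in\cN_\sigma .
\end{equation}
If $\dim Q=n+1$, take $z=x/|x|$. If $Q=\Omega$, subdivide both copies of
$\Omega$ into the cones over its facets, and let $z$ be the normalization of
$(x,\pm(1-\|x\|_\Omega))$, where $\|\cdot\|_\Omega$ is the gauge of $\Omega$.
The new faces are called \emph{auxiliary}. For them we set
$\cN_\sigma=\{\pm\partial_{n+1}\}$. Both sides of \eqref{junction} vanish on
auxiliary walls, and $\kappa=\kappa_0=0$ on auxiliary ridges.

Let $S$ be the union of the faces of dimension at most $n-3$, and let $d$ be
the distance from $S$ in the Euclidean path metric of $M$. We use three small
parameters $\delta$, $\delta'$, $\varepsilon$, chosen in this order, with
$\delta'<\delta^2/4$. Constants $C$ are independent of all three. Constants
$C_*$ and the symbol $O_*$ may depend on $\delta$ and $\delta'$, but not on
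$\varepsilon$.

\subsection{Rounding the ridges}

By a cutoff, choose a pointwise convex combination $g'$ of $g$ and the round
metric $z^*g_{\Sp^n}$ which is round near $S$ and equals $g$ on
$\{d\geqslant\delta'/4\}$. In the relative interior of each ridge $\sigma$, fix
a compact piece so large that $g'$ is round near the closure of the rest of
$\sigma$. We construct polar coordinates on a thin tube around this piece.

Let $P\supset\sigma$ be a cell. Let $\phi_1(x,s)$ and $\phi_2(x,s)$ be the
normal exponential maps of $\sigma$ in the two walls of $P$ containing it. Then
$\phi_1(x,s_1)+\phi_2(x,s_2)-x$ parametrizes $P$ near $\sigma$. If $\alpha(x)$
is the dihedral angle of $P$ for $g'$, write
$s_1+s_2e^{i\alpha(x)}=re^{i\omega_P}$. Let $2\pi b(x)$ be the total angle of
$g'$. Number the cells around $\sigma$ cyclically, and define
$\omega\in\R/2\pi\mathbb Z$ by
\[
b\,\omega=\omega_P+\text{the dihedral angles of the cells preceding }P .
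\]
If $\iota\sigma=\sigma$, we start at a boundary wall, so that $\iota$ acts by
$\omega\mapsto-\omega$. The coordinates $(x,r,\omega)$ are continuous across
the walls, and
\begin{equation}\label{polar}
g'=g'|_\sigma+\mathrm dr^2+b^2r^2\mathrm d\omega^2+k .
\end{equation}
In each cell, the coefficients of $k$ in the coframe
$\mathrm dx,\mathrm dr,r\,\mathrm d\omega$ are $r$ times smooth functions of
$(x,r,\omega)$. Outside the tubes we set $r=\infty$.

Fix a smooth non-decreasing function $\chi_0$ equal to $0$ on $[0,\frac12]$ and
to $1$ on $[1,\infty)$. Put $\chi=\chi_0(r/\varepsilon)^2$ and
\[
g_\varepsilon=g'+(w^2-1)\mathrm dr^2,\qquad \frac bw=1-(1-b)\chi,\qquad
K=\frac{(1-b)\,\partial_r\chi}{wbr}.
\]
Where $r\geqslant\varepsilon$ or $b=1$ we have $g_\varepsilon=g'$ and $K=0$. So
both are defined on all of $M$. Adjacent cells still induce the same metric on
their common wall. For small $\varepsilon$, the metric $g_\varepsilon$ is
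equivalent to the round one with constants independent of the parameters.

\begin{lemma}\label{round}
On $\{r<3\varepsilon\}$ the metric $g_\varepsilon$ satisfies
$R=2K+O_*(r^{-1})$ and $H_P+H_{P'}=O_*(1)$.
\end{lemma}

\begin{proof}
Let $y=re^{i\omega}$ and
$\tilde g=g'|_\sigma+w^2\mathrm dr^2+b^2r^2\mathrm d\omega^2$. Since $w=b$ near
$r=0$, the metric $\tilde g$ is smooth in $(x,y)$. We have
$|\partial_y^j\partial_x^l\tilde g|\leqslant C_*r^{-j}$ for $j+l\leqslant2$.
Hence every term of $R_{\tilde g}$ containing an $x$-derivative is
$O_*(r^{-1})$. The other terms give twice the Gauss curvature of
$w^2\mathrm dr^2+b^2r^2\mathrm d\omega^2$, which is $2K$. The two
$\tilde g$-mean curvatures of a wall cancel, and its second fundamental form is
$O_*(r^{-1})$. Finally $g_\varepsilon=\tilde g+k$, with
$|\partial^jk|\leqslant C_*r^{1-j}$ in each cell. So $k$ changes the scalar
curvature by $O_*(r^{-1})$ and each mean curvature by $O_*(1)$.
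\end{proof}

Until we pass to the limit, norms and integrals refer to $g_\varepsilon$.

\subsection{An approximate Gauss map}

We first define a Lipschitz map $f_0:\{d\geqslant\delta^2\}\to\Sp^n$. Let
$\varepsilon_1=\varepsilon/C_*$ be so small that the
$\varepsilon_1$-neighborhoods of the walls, which we call \emph{layers}, are
disjoint in $\{d\geqslant\delta^2/2,\ r\geqslant\varepsilon\}$. On this set
define $f_1$ as follows. In a cell $P$ it equals $N_P$ outside the layers. In
the layer of a wall $F$, it moves along $\cN_F$ from $N_P$ to the midpoint,
linearly in the Euclidean distance to $F$. Set $f_0=f_1$ for
$r\geqslant2\varepsilon$, and let $f_0$ be constant near auxiliary ridges.

For any other ridge, take geodesic polar coordinates $(\rho,\vartheta)$ about
an interior point of $\cN_\sigma$. Its boundary is a Lipschitz graph
$\rho=\rho_0(\vartheta)\in(0,\pi)$. Parametrize the boundary as
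$\gamma(\omega)$, following the cyclic order of the cells, so that
\[
(1-\cos\rho_0)\,\mathrm d\vartheta=\tfrac{\kappa_0}{2\pi}\,\mathrm d\omega .
\]
For $r\leqslant\varepsilon$, let $f_0$ be the point with
$\vartheta=\vartheta(\omega)$ and $\sin(\rho/2)=\sqrt\chi\,\sin(\rho_0/2)$. The
area form $\mathrm d(1-\cos\rho)\wedge\mathrm d\vartheta$ then pulls back to
\begin{equation}\label{jacobian}
\tfrac{\kappa_0}{2\pi}\,\partial_r\chi\;\mathrm dr\wedge\mathrm d\omega .
\end{equation}
For $\varepsilon\leqslant r\leqslant2\varepsilon$, the map $f_1$ winds once
around $\partial\cN_\sigma$. So $f_1=\gamma(\omega+\zeta)$ for a bounded real
function $\zeta$ with $|\mathrm d\zeta|\leqslant C_*/\varepsilon$. There we put
$f_0=\gamma(\omega+(r/\varepsilon-1)\zeta)$.

The differential $\mathrm df_0$ has rank at most one on $\{r>\varepsilon\}$,
and
\begin{equation}\label{df0}
|\mathrm df_0|\leqslant
C\varepsilon_1^{-1}\one_{\text{layers}}+C_*r^{-1}\one_{\{r<3\varepsilon\}}.
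\end{equation}
In estimates we read $\mathrm df_0$ as zero on $\{d<\delta^2\}$.

Let $\tau$ equal $1$ for $d\leqslant\delta^2$, equal $0$ for
$d\geqslant\delta$, and be affine in $\log d$ in between. Define
\[
f=\frac{(1-\tau)f_0+\tau z}{|(1-\tau)f_0+\tau z|},\qquad
\mathfrak e=|\nabla\tau|+\one_{\{d<\delta\}}\leqslant\frac{C}{d\,|\log\delta|}.
\]

\begin{lemma}\label{gauss}
The map $f:M\to\Sp^n$ is Lipschitz and nowhere antipodal to $z$. On
$\{d\geqslant\delta'/2\}$,
\[
\|\Lambda^2\mathrm df\|_{\tr}\leqslant
K+C_*r^{-1}\one_{\{r<3\varepsilon\}}+C\mathfrak e\,|\mathrm df_0|
+C\mathfrak e^2 .
\]
\end{lemma}

\begin{proof}
Each value of $f_0$ lies in $\cN_\sigma$ for some face $\sigma$ within distance
$C_*\varepsilon$ of the point. So
$\langle f_0,z\rangle\geqslant-C_*\varepsilon$ by \eqref{hemisphere}. This
proves the first assertion. It also gives
$|(1-\tau)f_0+\tau z|\geqslant(1-\tau)(1-C_*\varepsilon^2)$. Hence
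\[
\mathrm df=L\circ\mathrm df_0+O(\mathfrak e),
\]
where $L$ has operator norm at most $1+C_*\varepsilon^2$. In the region
considered, $1-b=\kappa/2\pi\geqslant\kappa_0/2\pi$. Thus $K\geqslant0$, and
\eqref{polar} and \eqref{jacobian} give
$\|\Lambda^2\mathrm df_0\|_{\tr}\leqslant(1+C_*r)K$. Since
$K\leqslant C_*\varepsilon^{-2}\one_{\{r<\varepsilon\}}$, the estimate follows.
\end{proof}

\subsection{The twisted spinor bundle and its index}

Glue the tangent bundles of the cells along the walls by fixing $TF$ and
setting $\nu_{P'}=-\nu_P$. The result extends to a Lipschitz Euclidean bundle
$T$ on $M$ with the following property. Near each point there are a
bi-Lipschitz chart and an orthonormal frame of $T$ such that the coefficients
of the frame are continuous at that point, and its Levi-Civita connection form
is bounded.

Indeed, at a wall we use Fermi coordinates, and near $S$ we use $z$. At a ridge
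we use the chart $(x,y)$. Choose continuous functions $a_i(x,\omega)$, smooth
on each cell, such that the fields $\partial_{x^i}+a_i\partial_\omega$ are
tangent to the walls. Orthonormalize these fields followed by $\partial_r$ and
$r^{-1}\partial_\omega$, and rotate the last two vectors by $-\omega$. This
frame matches across the walls. By \eqref{polar}, it differs from a smooth
frame by terms of size $O(r)$ whose derivatives are bounded in each cell. Any
two frames with bounded connection forms differ by a Lipschitz gauge
transformation, so $T$ is well defined.

Apply the same construction to
$(1-\lambda)g'+\lambda z^*g_{\Sp^n}$ for $0\leqslant\lambda\leqslant1$. The
rounded metrics and their frames depend continuously on $\lambda$ in
$L^\infty$, and at $\lambda=1$ the rounding does nothing. So the bundles $T$ are
isometric to $V=z^*T\Sp^n$ by a continuous family of Lipschitz isometries
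ending at $\mathrm dz$. The bundle $E=f^*T\Sp^n$ is isometric to $V$ by
transport along the shortest arc from $f$ to $z$. In particular $T$ and $E$
inherit spin structures from $V$.

On the real vector space $\Lambda^*\R^n$ let
\[
c(v)=v\wedge{}-i_v,\qquad \bar c(Y)=-(Y\wedge{}+i_Y).
\]
Then $c(v)$ is skew with square $-|v|^2$, $\bar c(Y)$ is symmetric with square
$|Y|^2$, and the two anticommute. They generate an action of
$\operatorname{Spin}(n)\times\operatorname{Spin}(n)$. Let
$\cS=\cS^+\oplus\cS^-$ be the bundle associated with $(T,E)$, graded by the
parity of forms. The bundle $T$ acts on it by $c$, and $E$ acts by $\bar c$.
The Levi-Civita connection of $g_\varepsilon$ and the pullback connection on
$E$ define a metric connection $\nabla$ on $\cS$. Put
$D=\sum_ic(e_i)\nabla_{e_i}$. We write $\|\cdot\|$ for the $L^2$ norm, and
$\|\psi\|_1^2=\|\nabla\psi\|^2+\|\psi\|^2$.

The isometries above identify $\cS$ with $\Lambda^*V$. For a cap they are
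equivariant, and we let $\iota$ act as it does on forms. Let
$M'=\{d>\delta,\ r>3\varepsilon\}$. On a boundary wall of $X$ in $M'$, both
$\nu_P$ and the transport of $\bar\nu_P$ to the midpoint of $\cN_F$ correspond
to $-\partial_{n+1}\in V$. For $\nu_P$ this follows from equivariance and
continuity in $\lambda$. An invariant form has no normal component on the
mirror. Therefore invariant sections satisfy
\begin{equation}\label{bc}
c(\nu_P)\bar c(\bar\nu_P)\psi=\psi\quad\text{on the boundary walls in }M'.
\end{equation}

\begin{proposition}\label{index}
Let $\Phi:\cS^+\to\cS^-$ be a bounded bundle map. Then
$D+\Phi:H^1(\cS^+)\to L^2(\cS^-)$ is Fredholm, and its index is $2$ if $n$ is
even. For a cap and equivariant $\Phi$, its index on invariant sections is $1$
for every $n$.
\end{proposition}

\begin{proof}
In the charts above, the principal part of $D$ is uniformly close, near any
given point, to a Dirac operator with constant coefficients. A Neumann series
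gives local parametrices. A Lipschitz partition of unity and Rellich's theorem
give a global two-sided parametrix. Bounded terms of order zero are compact
from $H^1$ to $L^2$. The principal parts depend continuously on $\lambda$ in
operator norm, so the index is that of $\mathrm d+\mathrm d^*$ on the round
sphere. The harmonic forms there are spanned by $1$ and the volume form, and
only the constants are invariant.
\end{proof}

\subsection{Schr\"odinger--Lichnerowicz formula}

On each cell $P$ we define a Lipschitz section $\xi$ of $E$. Where
$d\geqslant\delta^2$ and $r\geqslant2\varepsilon$, transport $\xi_P$ from $N_P$
to $f_0$ along the arc $\cN_F$ of the layer, if any, and then from $f_0$ to $f$
along the shortest arc. Multiply the result by
$(1-\tau)\min\{1,r/\varepsilon-2\}$ and extend by zero. On $P\cap M'$ the
section $\xi$ is parallel and has unit length. Set
\[
\hat\nabla_v=\nabla_v+\tfrac12c(q(v))\bar c(\xi),\qquad
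\hat D=\sum_ic(e_i)\hat\nabla_{e_i}=D-\tfrac12(\tr q)\,\bar c(\xi).
\]

From now on $o(1)$ denotes a quantity which tends to zero as $\delta\to0$,
provided that $\varepsilon$ is small enough in terms of $\delta$ and $\delta'$.
A non-negative weight is \emph{negligible} if its integral against $|\psi|^2$
is at most $o(1)\|\psi\|_1^2$, uniformly in $\psi$.

\begin{lemma}\label{negligible}
The weights $\mathfrak e$, $\mathfrak e^2$, $\mathfrak e|\mathrm df_0|$ and
$C_*r^{-1}\one_{\{r<3\varepsilon\}}$ on $M$ are negligible. So are
$\one_{\{d<\delta\}}$ and $C_*\one_{\{r<3\varepsilon\}}$ on the walls.
\end{lemma}

\begin{proof}
The $H^1$ norm of the function $|\psi|$ is at most $\|\psi\|_1$. The Sobolev
inequality on the two-dimensional discs $\{x=\text{const}\}$ gives
\[
\int_{\{r<3\varepsilon\}}r^{-1}|\psi|^2
+\int_{F\cap\{r<3\varepsilon\}}|\psi|^2
\leqslant C_*\varepsilon^{1/3}\|\psi\|_1^2 .
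\]
Next, recall the Hardy inequalities in $\R^3$, which bound
$\int_{\R^3}|x|^{-2}\phi^2$ and $\int_{\R^2}|x|^{-1}\phi^2$ by
$C\int_{\R^3}|\nabla\phi|^2$. Extend $|\psi|$ from a cell to its affine hull and
apply them transversally to each face in $S$. On a cell or a wall, $d$ is
comparable to the distance from its own faces in $S$. We obtain
\[
\int_Md^{-2}|\psi|^2+\int_Fd^{-1}|\psi|^2\leqslant C\|\psi\|_1^2 .
\]
The bound on $F$ also holds in $\{d\geqslant\delta^2\}$ on the hyperplanes
parallel to $F$ within its layer, and we may average over these. The lemma now
follows from \eqref{df0} and $\mathfrak e\leqslant C/(d|\log\delta|)$.
\end{proof}

Let $\mathcal E(\psi)\geqslant0$ be one half of the integral of $|\psi|^2$ times
the excess of the left side over the right side in \eqref{dec}, \eqref{tilt}
and \eqref{junction}, taken over the cells and walls in $M'$.

\begin{proposition}\label{sl}
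There is a constant $C'=C'(\delta,\delta',\varepsilon)$ such that every
$\psi\in H^1(\cS)$, invariant in the case of a cap, satisfies
\[
\|\hat D\psi\|^2\geqslant\|\hat\nabla\psi\|^2+\mathcal E(\psi)
-o(1)\|\psi\|_1^2-C'\int_{\{d<\delta'\}}|\psi|^2 .
\]
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{sl0}
\|D\psi\|^2-\|\nabla\psi\|^2
=\int_M\langle(\tfrac14R+\mathcal R^E)\psi,\psi\rangle
+\tfrac12\sum_F\int_F(H_P+H_{P'})|\psi|^2 .
\end{equation}
Here $\mathcal R^E$ is the curvature term of the twisting bundle. In singular
bases for $\mathrm df$, with singular values $\lambda_i$, it is a sum of terms
$\pm\frac12\lambda_i\lambda_jc(e_i)c(e_j)\bar c(E_i)\bar c(E_j)$ over $i<j$. So
$|\mathcal R^E|\leqslant\frac12\|\Lambda^2\mathrm df\|_{\tr}$, as in \cite{Ll}.

Suppose that $f$ and $\psi$ are continuous and smooth on each cell, and that
$\psi$ vanishes near the closed ridges. Integrate the Lichnerowicz formula over
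each cell. The two tangential Dirac operators on a wall cancel, because the
normals are opposite and the induced connections agree. This gives
\eqref{sl0}. A Lipschitz $f$ is handled by mollification and dominated
convergence. Sets of codimension two have zero capacity, and both sides of
\eqref{sl0} are continuous on $H^1$ by Lemma \ref{round}. This proves the
claim.

Since $c(v)\bar c(Y)$ is symmetric, in each cell we have
\begin{align*}
&|\hat D\psi|^2-|\hat\nabla\psi|^2-|D\psi|^2+|\nabla\psi|^2\\
&\quad=\tfrac14((\tr q)^2-|q|^2)|\xi|^2|\psi|^2
+\sum_i\langle\nabla_i\psi,c(\Pi e_i)\bar c(\xi)\psi\rangle ,
\end{align*}
and the last sum equals
\[
\tfrac12\operatorname{div}\langle c(\Pi\,\cdot)\bar c(\xi)\psi,\psi\rangle
+\tfrac12\langle c(J)\bar c(\xi)\psi,\psi\rangle
-\tfrac12\sum_i\langle c(\Pi e_i)\bar c(\nabla_i\xi)\psi,\psi\rangle .
\]
Integrate this and add \eqref{sl0}. We consider three regions.

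On $M'$ we have $g_\varepsilon=g$, $\mathcal R^E=0$ and $\nabla\xi=0$. The
interior integrand is at least $\frac12(\mu-|J|)|\psi|^2$. On a wall, each
adjacent cell contributes
\[
\tfrac12H_P|\psi|^2+\tfrac12\langle c(\Pi_P\nu_P)\bar c(\xi_P)\psi,\psi\rangle .
\]
On an interior wall, the singular value decomposition bounds the sum of the two
contributions below by $\frac12|\psi|^2$ times the excess in \eqref{junction}.
On a boundary wall, write $\Pi\nu=(\tr_Fq)\nu-q(\nu)^\top$ and
$\xi=\cos\theta\,\bar\nu+Y$ with $|Y|=\sin\theta$. The operators
$c(\nu)\bar c(Y)$ and $c(q(\nu)^\top)\bar c(\bar\nu)$ anticommute with the
involution in \eqref{bc}, so they do not contribute. Hence
\[
\langle c(\Pi\nu)\bar c(\xi)\psi,\psi\rangle
\geqslant(\cos\theta\tr_Fq-\sin\theta\,|q(\nu)^\top|)|\psi|^2 .
\]
Thus $M'$ contributes at least $\mathcal E(\psi)$.

On $\{d\geqslant\delta'/2\}\setminus M'$, the terms containing $K$ in Lemmas
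\ref{round} and \ref{gauss} cancel. Moreover
$|\nabla\xi|\leqslant C\mathfrak e(1+|\mathrm df_0|)
+C_*r^{-1}\one_{\{r<3\varepsilon\}}$. So all remaining negative terms are
negligible by Lemma \ref{negligible}.

On $\{d<\delta'/2\}$, with the parameters fixed, the wall coefficients are
bounded and the interior coefficients are $O(1+r^{-1})$. These weights define
compact forms on $H^1$. After a cutoff, their contribution is therefore at
least $-\delta\|\psi\|_1^2-C'\int_{\{d<\delta'\}}|\psi|^2$.
\end{proof}

\section{Initial data set rigidity for convex caps}\label{sec:rigidity}

We first remove the last term of Proposition \ref{sl} and obtain a parallel
spinor. This step and the analysis at the ridges apply to both theorems. We
then specialize to caps.

\subsection{Existence of a parallel spinor}

Let $M^\circ$ be the complement of the closed ridges in $M$. Let $E_0$ be the
flat bundle on $M^\circ$ with fibre $N_P^\perp$ over $P$, glued by unfolding. On
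a compact subset of $M^\circ$ and for small $\delta$, we have $g_\varepsilon=g$,
and transport along the arcs $\cN_F$ identifies $E$ with $E_0$ as a bundle with
connection. Along a subsequence the spin structures agree as well. We obtain a
limiting bundle $\cS_0$ on $M^\circ$, with the connection $\hat\nabla$ defined
by $g$, $q$ and the constant vectors $\xi_P$.

\begin{proposition}\label{existence}
Suppose that $M$ is the double of a cap with symmetric data, or that $n$ is
even. Then $\cS_0^+$ has a nowhere vanishing section $\psi$ with
$\hat\nabla\psi=0$, continuous across the walls and smooth on each closed cell.
The inequalities \eqref{dec}, \eqref{tilt} and \eqref{junction} are equalities
wherever they are assumed. For a cap, $\psi$ satisfies \eqref{bc} on all
boundary walls. In the setting of Theorem \ref{closed}, there are two linearly
independent such sections.
\end{proposition}

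\begin{proof}
\emph{Step 1: the potential.} Let $G$ be the weak solution of
\[
-\Delta_{g_\varepsilon}G+G=(\delta')^{-3}\one_{\{d<\delta'\}} .
\]
For a measurable metric uniformly equivalent to the round one, the Green's
function of $-\Delta+1$ is comparable to $\operatorname{dist}^{2-n}$, with
constants depending only on $n$ and the equivalence. This follows from the
Gaussian heat kernel bounds in \cite{SC}. The source has bounded mass, since
$S$ has codimension three. Consequently $G$ is bounded and bounded away from
zero, and
\begin{equation}\label{green}
G\geqslant\frac1{C\delta'}\ \text{ on }\{d\leqslant2\delta'\},\qquad
G\leqslant C\delta^{2(2-n)}\ \text{ on }\{d\geqslant\delta^2/2\}.
\end{equation}

Choose $p$ on the equator of $\Sp^n$ with $\pm p\notin z(S)$. The normalized
gradient of $\langle p,\cdot\rangle$ is a smooth unit field near $z(S)$,
invariant under the reflection. Since $f=z$ on $\{d\leqslant\delta^2\}$, a
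cutoff gives a Lipschitz section $v$ of $E$ supported in this set, with $|v|=1$
and $|\nabla v|\leqslant C$ on $\{d\leqslant\delta^2/2\}$.

Fix $a>1$ with $a^2<n/(n-1)$, and put
\[
\varphi=\eta\,G^a/m(d).
\]
Here $m$ equals $1/A$ on $[0,\delta']$, equals $1$ on $[2\delta',\infty)$, and
is affine in between. Given $\delta$, we choose $\eta$, $\delta'$,
$\varepsilon$ and $A\geqslant1$ in this order. By \eqref{green}, we can choose
$\eta>0$ so that $\varphi|\nabla v|\leqslant\delta$ on
$\{d\geqslant\delta^2/2\}$. Again by \eqref{green},
$|\nabla m|/m\leqslant C\eta^{-1}(\delta')^{a-1}\varphi$. Since $a>1$, we can
choose $\delta'$ so that
\begin{equation}\label{gradphi}
|\nabla\varphi-a\varphi\nabla\log G|\leqslant
\delta\varphi^2\one_{\{d\leqslant2\delta'\}} .
\end{equation}
Next choose $\varepsilon$ as required in Section \ref{sec:construction}.
Finally choose $A$ so large that $C'\leqslant\delta\varphi^2$ on
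$\{d\leqslant\delta'\}$.

\emph{Step 2: the estimate.} By Proposition \ref{index} there is a section
$\psi$ of $\cS^+$, invariant in the case of a cap, with
\begin{equation}\label{callias}
\hat D\psi+\varphi\,\bar c(v)\psi=0,\qquad\|\psi\|_1=1 .
\end{equation}
Introduce the twistor operator $\cT_e=\hat\nabla_e+\frac1nc(e)\hat D$, for which
$|\hat\nabla\psi|^2=|\cT\psi|^2+\frac1n|\hat D\psi|^2$. Put
\[
B=\|\hat D\psi\|,\qquad Z=\bigl\|\tau|\nabla\log G|\psi\bigr\|,\qquad
I=\int_M\varphi\langle c(\nabla\log G)\bar c(v)\psi,\psi\rangle .
\]
We have $B=\|\varphi|v|\psi\|\leqslant C$. Since $\tau=1$ on the support of
$v$, we also have $|I|\leqslant BZ$. Proposition \ref{sl} and the choice of $A$
give
\begin{equation}\label{one}
\|\cT\psi\|^2+\mathcal E(\psi)\leqslant\tfrac{n-1}nB^2+o(1).
\end{equation}

Testing the equation for $G$ with $\phi^2/G$, for a Lipschitz function $\phi$,
gives
\begin{equation}\label{test}
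\int_M\phi^2|\nabla\log G|^2\leqslant
\int_M\bigl(\langle\nabla\phi^2,\nabla\log G\rangle+\phi^2\bigr).
\end{equation}
By Cauchy--Schwarz the left side is at most $C\|\phi\|_{H^1}^2$. Hence
$Z\leqslant C$. This bound also extends \eqref{test}, and the next identity,
from Lipschitz sections to $H^1$.

On the support of $v$ we have $\hat D=D$. As $\bar c(v)$ anticommutes with $c$,
integration by parts gives
\[
-2B^2=2\int_M\langle D\psi,\varphi\bar c(v)\psi\rangle
=\int_M\sum_i\langle c(e_i)\bar c(\nabla_i(\varphi v))\psi,\psi\rangle .
\]
The terms containing $\nabla v$ are bounded by
$C\delta+CB\|\one_{\{d<\delta\}}\psi\|=o(1)$. Using \eqref{gradphi} we obtain
\begin{equation}\label{two}
aI=-2B^2+o(1).
\end{equation}
In particular $I\leqslant o(1)$ and $B\leqslant\frac a2Z+o(1)$.

Now take $\phi=\tau|\psi|$ in \eqref{test}. The terms containing $\nabla\tau$,
the term $\int\phi^2$, and the effect of replacing $\nabla$ by $\hat\nabla$ on
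the support of $\tau$ are all $o(1)$, by Lemma \ref{negligible}. By
\eqref{callias},
$\hat\nabla_e\psi=\cT_e\psi+\frac1n\varphi\,c(e)\bar c(v)\psi$. Therefore
\[
Z^2\leqslant2\int_M\tau^2\langle\hat\nabla_{\nabla\log G}\psi,\psi\rangle+o(1)
\leqslant2Z\|\cT\psi\|+\tfrac2nI+o(1).
\]
The term $I$ has the favorable sign by \eqref{two}. So
$Z\leqslant2\|\cT\psi\|+o(1)$, and hence $B\leqslant a\|\cT\psi\|+o(1)$. We
insert this in \eqref{one}. Since $\frac{n-1}na^2<1$, we conclude that
\begin{equation}\label{almost}
\|\hat\nabla\psi\|^2+\mathcal E(\psi)=o(1).
\end{equation}

\emph{Step 3: the limit.} The difference $\hat\nabla-\nabla$ is uniformly
bounded. So \eqref{almost} and $\|\psi\|_1=1$ give a positive lower bound for
$\|\psi\|$. The functions $|\psi|$ are bounded in $H^1(M)$, so no $L^2$ mass
concentrates on the ridges. Along a sequence $\delta\to0$, the sections thus
converge in $H^1_{\mathrm{loc}}(M^\circ)$ to a non-zero section with
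$\hat\nabla\psi=0$. This is a linear ordinary differential equation along
curves. Hence the limit is nowhere zero, is continuous across the walls, and
extends smoothly to each closed cell. Condition \eqref{bc} passes to the limit.
The equalities follow from $\mathcal E(\psi)\to0$ and Fatou's lemma. When the
index is $2$, we start with two $L^2$-orthogonal solutions of \eqref{callias},
and their limits are orthogonal.
\end{proof}

The section $\psi$ extends smoothly across the auxiliary faces, which we now
discard.

\subsection{The cone angles}

At a point of a ridge $\sigma\subset P$, let $e_1,e_2$ be an orthonormal basis
of the $g$-normal plane of $\sigma$ in $P$. Let $E_1,E_2$ be an orthonormal
basis of its Euclidean normal plane in $P$. The operators
$\beta_\sigma=c(e_1)c(e_2)$ and $\bar\beta_\sigma=\bar c(E_1)\bar c(E_2)$
commute, and each has square $-1$.

\begin{lemma}\label{ridge}
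We have $\kappa=\kappa_0$. For suitable orientations of the two planes, every
parallel section satisfies $\beta_\sigma\psi=\bar\beta_\sigma\psi$ on the closed
ridge $\sigma$.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $\sigma$. Compose the identifications across the
walls at $x$, going once around $\sigma$. The resulting map $U$ fixes
$\psi|_P(x)$. It is the limit of the holonomy of $\nabla$ along the circle
$\{x\}\times\{r=r_0\}$ as $r_0\to0$.

For $3\varepsilon<r_0$, this circle bounds a disc in the rounded space. Over
the disc, each of $T$ and $E$ is the sum of a flat bundle and a plane bundle.
For $T$ this holds up to an error whose effect on the holonomy is $O(r_0)$. The
total curvatures of the plane bundles are $\kappa(x)$ and $\kappa_0$, by the
definition of $K$ and by \eqref{jacobian}. The spin structures extend over the
disc. Hence, for suitable orientations,
\[
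U=\exp(\tfrac12\kappa\beta_\sigma-\tfrac12\kappa_0\bar\beta_\sigma).
\]
On the subspace $\beta_\sigma=-\bar\beta_\sigma$ its eigenvalues are
$e^{\pm i(\kappa+\kappa_0)/2}$, which differ from $1$ by \eqref{deficit}. On the
subspace $\beta_\sigma=\bar\beta_\sigma$ they are
$e^{\pm i(\kappa-\kappa_0)/2}$, which equal $1$ only if $\kappa=\kappa_0$. Since
$\psi(x)\neq0$, the lemma follows, by continuity at the boundary of $\sigma$.
\end{proof}

\subsection{An adapted frame}

For the rest of this section we work on the cap $X$. We call a non-zero spinor
$\psi$ over a cell $P$ \emph{framed} if for every $Y\in N_P^\perp$ there is a
tangent vector $e_Y$ with
\begin{equation}\label{framed}
(\bar c(Y)+c(e_Y))\psi=0 .
\end{equation}
The vector $e_Y$ is unique and linear in $Y$. The square of the operator in
\eqref{framed} is $|Y|^2-|e_Y|^2$, so $Y\mapsto e_Y$ is an isometry.

\begin{lemma}\label{frame}
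The section $\psi$ is framed everywhere, and $e_{\bar\nu_P}=\nu_P$ on the
boundary walls.
\end{lemma}

\begin{proof}
Condition \eqref{bc} is equivalent to \eqref{framed} with $Y=\bar\nu_P$ and
$e_Y=\nu_P$. Let $x_0$ be a vertex of a boundary wall of a cell $P$. Let
$\mathcal V$ be the space of those $Y$ for which \eqref{framed} is solvable at
$x_0$. It contains the Euclidean normal of that wall.

Let $\sigma$ be a ridge of $P$ through $x_0$, and let $Y\in\mathcal V$. Both
$\beta_\sigma-\bar\beta_\sigma$ and $\bar c(Y)+c(e_Y)$ annihilate $\psi(x_0)$.
So does their commutator
\[
[\beta_\sigma,c(e_Y)]-[\bar\beta_\sigma,\bar c(Y)] .
\]
Thus $\mathcal V$ contains the vector obtained by projecting $Y$ to the normal
plane of $\sigma$ and rotating through a right angle. In particular, if
$\mathcal V$ contains the normal of one wall of $P$ at $\sigma$, it contains the
normal of the other. The walls of $P$ through $x_0$ are connected to each other
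by such ridges, and their normals span $N_P^\perp$. Hence $\psi(x_0)$ is framed.

For a framed spinor, the equation $\hat\nabla\psi=0$ reads
\begin{equation}\label{ode}
\nabla_v\psi=\tfrac12c(q(v))c(e_\xi)\psi .
\end{equation}
The right side is tangent to the orbit of $\psi$ under
$\R_+\times\operatorname{Spin}(n)$, acting through $c$, and this orbit consists
of framed spinors. By uniqueness for ordinary differential equations, $\psi$
remains framed along every curve in a cell. The property also passes across
the walls.
\end{proof}

\subsection{Foliation by MOTS}\label{foliation}

In a cell $P$, choose a constant orthonormal basis $Y_1,\dots,Y_n$ with
$Y_n=\xi_P$, and put $e_i=e_{Y_i}$. Differentiating \eqref{framed} and using
\eqref{ode} gives
\[
c(\nabla_ve_Y)\psi+\tfrac12[c(e_Y),c(q(v))c(e_n)]\psi=0 .
\]
Hence, for $i<n$,
\begin{equation}\label{structure}
\nabla_ve_i=q(v,e_i)e_n,\qquad\nabla_ve_n=-q(v)+q(v,e_n)e_n .
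\end{equation}
By \eqref{ode} we also have $v(|\psi|^2)=-q(v,e_n)|\psi|^2$. It follows that
$\nabla(|\psi|^2e_n)=-|\psi|^2q$, which is symmetric. As $P$ is convex,
$|\psi|^2e_n=\nabla t$ for a function $t$ on $P$.

The second equation in \eqref{structure} says that $h+q=0$ on the level sets
$\Sigma_t$. The first says that $e_1,\dots,e_{n-1}$ is a parallel frame of
$\Sigma_t$, so $\Sigma_t$ is flat. On a boundary wall, $\nu_P=e_{\bar\nu_P}$ has
constant coefficients in the frame, and $g(e_n,\nu_P)=\cos\theta$. If
$\sin\theta\neq0$, the unit normal of $\Sigma_t\cap F$ in $\Sigma_t$ is
therefore parallel.

\subsection{The Gauss and Codazzi equations}\label{gausscodazzi}

On $TP\oplus\R e_0$ consider the connection given by
$\mathbf D_vv'=\nabla_vv'+q(v,v')e_0$ and $\mathbf D_ve_0=q(v)$. Write
$\mathcal C_{ijk}=\nabla_iq_{jk}-\nabla_jq_{ik}$. The curvature of $\mathbf D$
is
\[
\mathbf R(e_i,e_j)e_k=\sum_l\hat R_{ijkl}e_l+\mathcal C_{ijk}e_0,\qquad
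\mathbf R(e_i,e_j)e_0=\sum_l\mathcal C_{ijl}e_l .
\]
Let $\ell=e_0+e_n$. By Subsection \ref{foliation}, the section $|\psi|^2\ell$ is
parallel, and $\mathbf D_ve_k=q(v,e_k)\ell$ for $k<n$. So
$\mathbf R(e_i,e_j)\ell=0$, which gives $\mathcal C_{ijn}=0$. For $k<n$ the
vector $\mathbf R(e_i,e_j)e_k$ is a multiple of $\ell$. This gives
$\hat R_{ijkl}=0$ for $l<n$, and $\hat R_{ijkn}=\mathcal C_{ijk}$. Taking
traces,
\[
2\mu=\sum_{i,j}\hat R_{ijji}=2\sum_{j<n}\mathcal C_{njj}=-2J(e_n).
\]

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{existence} and Lemma \ref{ridge} give a). Assertions b) and c)
were proved in Subsection \ref{foliation}, and d) in Subsection
\ref{gausscodazzi}.
\end{proof}

\section{Applications}\label{sec:applications}

In this section we prove Theorem \ref{closed}, first in even and then in odd
dimensions. We end with the hyperbolic case of Theorem \ref{main}.

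\subsection{Closed hypersurfaces of even dimension}\label{even}

Let $\mathcal K$ be the space of parallel sections of $\cS_0^+$. By Proposition
\ref{existence} we have $\dim\mathcal K\geqslant2$, and Lemma \ref{ridge} gives
$\Theta=\Theta_0$. We claim that no non-zero bivector, acting through $c$ at a
point, annihilates all of $\mathcal K$. By parallel transport it suffices to
check this at a vertex $x_0$ of a cell $P$.

The annihilator $\mathcal I$ of $\mathcal K$ in the even Clifford algebra
$\operatorname{Cl}^0(T_{x_0}P)$ is a proper left ideal. For $y\in\mathcal I$ and
a ridge $\sigma$ of $P$ through $x_0$,
\[
y\beta_\sigma\psi=y\bar\beta_\sigma\psi=\bar\beta_\sigma y\psi=0 .
\]
The unital algebra generated by these $\beta_\sigma$ contains the product of the
normals of any two adjacent walls at $x_0$. Hence it contains the product for
any two walls at $x_0$, and so it is all of $\operatorname{Cl}^0$. Thus
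$\mathcal I$ is a two-sided ideal.

The algebra $\operatorname{Cl}^0$ is simple unless $4$ divides $n$. In that case
its non-zero proper ideals are $(1\pm\operatorname{vol})\operatorname{Cl}^0$,
and these contain a non-zero bivector only for $n=4$. For $n=4$, identify the
fibre of $\cS_0^+$ with $\operatorname{Cl}^0=\mathbb H\oplus\mathbb H$, so that
the $\beta_\sigma$ act from the left and the $\bar\beta_\sigma$ from the right.
If $\mathcal I\neq0$, all values $\psi(x_0)$ lie in one factor $\mathbb H$. For
two non-zero values, $\psi_1^{-1}\psi_2$ commutes with every
$\bar\beta_\sigma$. These generate $\mathbb H$, so $\psi_1^{-1}\psi_2$ is real.
This contradicts $\dim\mathcal K\geqslant2$, and the claim is proved.

The curvature bivectors $R(v,v')$ annihilate $\mathcal K$, so the cells are
flat. Let $h_P$ and $h_{P'}$ be the two second fundamental forms of a wall. For
$v$ tangent to the wall, the two derivatives $\nabla_v$ differ by
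$\pm\frac12c(\nu_P)c((h_P+h_{P'})v)$. Hence $h_P+h_{P'}=0$. Finally,
differentiating $\beta_\sigma\psi=\bar\beta_\sigma\psi$ along a ridge shows that
$\nabla\beta_\sigma$ annihilates $\mathcal K$. So the normal plane is parallel
along the ridge, and the ridge is totally geodesic. This proves Theorem
\ref{closed} for even $n$.

\subsection{The odd-dimensional case}

As in \cite{Ll}, we add a long circle. Give $M\times\R/2\pi\mathbb Z$ the
metric $g_\varepsilon+\delta^{-2}\mathrm ds^2$. Fix $p_0\in\Sp^n$, and replace
$f$ by the map to $\Sp^{n+1}$ given by
\[
\tilde f(x,s)=\begin{cases}(\sin s\,f(x),\cos s),&0\leqslant s\leqslant\pi,\\
(\sin s\;p_0,\cos s),&\pi\leqslant s\leqslant2\pi .\end{cases}
\]
Form $\cS$ from $T\oplus\R$ and $\tilde f^*T\Sp^{n+1}$. The deformation in
Proposition \ref{index} leads to a smooth metric. By the Atiyah--Singer theorem,
the index is then the Euler number of $\tilde f^*T\Sp^{n+1}$, up to a universal
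sign. Since $\tilde f$ has degree $\pm1$, the index equals $2$ for one
orientation of the circle.

We have
\[
\|\Lambda^2\mathrm d\tilde f\|_{\tr}\leqslant\|\Lambda^2\mathrm df\|_{\tr}
+C\delta(1+|\mathrm df|).
\]
The new weight is negligible, by \eqref{df0}, Lemma \ref{negligible} and the
trace inequality on each slice. So Proposition \ref{sl} remains valid. In Steps
1 and 2 of Proposition \ref{existence} we take $G$, $\tau$ and $\varphi$
independent of $s$. We construct $v$ from a point $p\in\Sp^{n+1}$ such that
$\pm p\notin\tilde f(S\times\R/2\pi\mathbb Z)$. These steps then give non-zero
sections with $\|\nabla\psi\|=o(1)\|\psi\|$.

By Fubini's theorem, the same estimate holds on some slice
$M\times\{s_\delta\}$ on which $\psi$ is not zero. Normalize on this slice and
pass to a subsequence with $s_\delta\to s$. As in Step 3, we obtain a non-zero
parallel section over $M^\circ$, for a flat twisting bundle which depends on
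$s$.

Around a ridge, the holonomy is $\exp(\frac12\kappa\beta_\sigma)\bar U$, where
$\bar U$ comes from the twisting bundle and commutes with $\beta_\sigma$. If
$\pi\leqslant s\leqslant2\pi$, then $\bar U=1$. Otherwise $\bar U$ is the spin
holonomy of $\Sp^{n+1}$ around a disc of area $\kappa_0\sin^2s$. The arguments
of the eigenvalues of a holonomy are bounded by the integral of the operator
norm of the curvature over such a disc. Here this bound is
$\frac12\kappa_0\sin^2s$. Since the total holonomy has a fixed vector,
\eqref{deficit} forces $s=\pi/2$.

The twisting bundle is therefore $E_0\oplus\R$, and Lemma \ref{ridge} holds for
the limiting section. The argument of Subsection \ref{even} now applies to its
annihilator in $\operatorname{Cl}^0(T_{x_0}P)$. This algebra is simple for odd
$n$, so one section suffices. The proof of Theorem \ref{closed} is complete.

\subsection{Piecewise hyperbolic caps}

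Let $N_0\in\R^{n+1}$ be a unit vector, and let $v_P$ be its component tangent to
the cell $P$. Put $y=\langle x,N_0\rangle+y_0$, with $y_0$ so large that $y>0$
on $X$. In the hyperbolic metric $y^{-2}|\mathrm dx|^2$, the cell $P$ has
constant curvature $-|v_P|^2$, and its walls have mean curvature
$H_P^0=-(n-1)\langle N_0,\bar\nu_P\rangle$. The angles are the Euclidean ones.

\begin{corollary}\label{hyp}
Let $X$ be a convex cap with $\langle N_0,N_P\rangle\leqslant0$ for all its
cells. Let $g$ be a piecewise smooth metric on $X$ with
$R_g\geqslant-n(n-1)|v_P|^2$ on each cell $P$,
$H_P+H_{P'}\geqslant H_P^0+H_{P'}^0$ on interior walls, $H_P\geqslant H_P^0$ on
boundary walls, and $\Theta\leqslant\Theta_0$. Then all these inequalities are
equalities, and each cell $P$ has constant curvature $-|v_P|^2$.
\end{corollary}

\begin{proof}
On $P$ take $q=|v_P|g$, and choose $\xi_P$ with $v_P=|v_P|\xi_P$. Then
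\eqref{dec} and \eqref{tilt} are the assumed inequalities on cells and boundary
walls. The right side of \eqref{junction} is $(n-1)|v_P-v_{P'}|$. After
unfolding, this equals $(n-1)|\langle N_0,\bar\nu_P+\bar\nu_{P'}\rangle|$. By
convexity, $\bar\nu_P+\bar\nu_{P'}\in\R^{n+1}$ is a positive multiple of
$N_P+N_{P'}$. So the right side of \eqref{junction} is $H_P^0+H_{P'}^0$, and
Theorem \ref{main} applies. Since $\nabla q=0$, part d) gives $\hat R=0$.
\end{proof}

\end{document}
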